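\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\ts}{\mathsf t}
\newcommand{\vs}{\mathsf v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title[Long-range divisible sandpiles with a mass deficit]{Long-range divisible sandpiles with a mass deficit: from fractional Gaussian fields to white noise}
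\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiarini, Jara and Ruszel proved that the odometer of the long-range divisible sandpile on the torus of side $n$ converges to a fractional Gaussian field when the average initial mass is exactly one. They left open the case of smaller mass, in which the problem becomes nonlinear. Here the average mass is $1-\eps_n$, and mass is moved by any symmetric aperiodic walk attracted to a $\gamma$-stable law. Let $\theta=\min\{\gamma,d/2\}$. In every dimension, the fractional field persists for $\eps_n\le n^{-\theta-c}$. If the weights have all moments, the limit is white noise for $\eps_n\ge n^{-\theta+c}$. For $d>2\gamma$ and arbitrary weights of finite variance, we give a necessary and sufficient condition for the fractional limit and show that the limits in the transition window are massive fractional Gaussian fields. For Gaussian weights we compute the mass exactly.
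\end{abstract}

\maketitle

\section{Introduction}

In the divisible sandpile of Levine and Peres \cite{LP}, every vertex of a graph carries a real amount of mass. A vertex with mass above one keeps one unit and passes the rest on according to the transition probabilities of a random walk. The total mass sent out by each vertex is called the odometer. When the initial masses are random, the odometer is a random surface, and one can ask for its scaling limit.

On the discrete torus this question has been studied for i.i.d.\ masses, recentred so that their average is exactly one \cite{LMPU}. For nearest neighbour redistribution and finite variance, the limit is the bi-Laplacian field \cite{CHR}. Heavy-tailed and correlated Gaussian masses were treated in \cite{CHR2} and \cite{CGR}. Chiarini, Jara and Ruszel \cite[Theorem 3.4]{CJR} considered jumps with probabilities proportional to $\|x\|^{-d-\alpha}$ and obtained the fractional Gaussian field with parameter $\gamma=\min\{\alpha,2\}$.

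These results depend on the exact balance of mass. It forces the final configuration to be identically one, so the odometer solves a linear equation. If some mass is missing, the final configuration has holes whose positions depend on all the weights, and the odometer solves an obstacle problem. This case is left open in \cite[Remark 3]{CJR}. The extension to other walks in a stable domain of attraction is conjectured in \cite[Remark 2]{CJR}.

In this paper we address both questions. The average mass is $1-\eps_n$ with $\eps_n\ge0$. Theorem~\ref{thm-all} locates a transition from the fractional field to white noise at $\eps_n=n^{-\min\{\gamma,d/2\}+o(1)}$, in every dimension. Its case $\eps_n=0$ contains the theorem of \cite{CJR}, and it also covers a fixed deficit. For $d>2\gamma$, Theorem~\ref{thm-cross} describes the transition itself. Assuming only finite variance, it characterises the vanishing deficits for which the fractional limit holds. Inside the window, the limit for the walks of \cite{CJR} is
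\[
 \big(\kappa+(-\Delta)^{\gamma/2}\big)^{-1}W,
\]
where $W$ is white noise, and every mass $\kappa>0$ occurs. Theorem~\ref{thm-mass} computes $\kappa$ for Gaussian weights. When $\alpha\neq2$, the window is then $\eps_n\asymp n^{-\gamma}(\log n)^{-1/2}$.

We use the representation of the odometer as an optimal stopping value, due to Bou-Rabee, Peres and Sava-Huss \cite{BPS}. The closest earlier work on fluctuations is by Bou-Rabee and Panagiotis \cite{BP}, who study the nearest neighbour sandpile on $\Z^d$ at mean one after finitely many steps. For $d\ge5$ they linearise the odometer in terms of the survival probability of the optimally stopped walk, and they identify the limit for Gaussian weights and for certain weights with prescribed lower tails. We follow this idea of linearisation. The main new ingredient is Proposition~\ref{prop-stab}, a stability estimate for the set of holes which needs no information on the tails. The emergence of a mass from many small obstacles is familiar in homogenisation \cite{CM,CaM}. There the obstacles are prescribed, whereas here the solution selects them.

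The heuristic picture is as follows. A little extra mass placed at a site performs a random walk until it falls into a hole. When $d>2\gamma$, the holes are produced by rare local fluctuations, and on large scales they kill the walk at a constant rate $m_n$. The response of the odometer to the weights is then $(m_n+I-P)^{-1}$, where $P$ is the transition matrix, and the limit depends on how $1/m_n$ compares with the mixing time. When $d\le2\gamma$, the transition occurs roughly when the missing mass $\eps_nn^d$ reaches the size $n^{d/2}$ of the macroscopic fluctuations of the weights.

Section~\ref{sec-not} fixes the notation, Section~\ref{sec-res} states the results, and Section~\ref{sec-proofs} contains the proofs.

\section{Notation and definitions}\label{sec-not}

Let $\T^d$ be the unit torus and $\Z^d_n=[-n/2,n/2)^d\cap\Z^d$ the discrete torus, with origin $o$ and $N=n^d$ sites. For a function $f$ on $\Z^d_n$, put $\bar f=N^{-1}\sum_xf(x)$, $f^\circ=f-\bar f$ and $\|f\|_2^2=\sum_x|f(x)|^2$. Positive constants $c,C$ may change from line to line and never depend on $n$. Limits are taken as $n\to\infty$, and we often omit the index $n$.

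\subsection{Random walks and sandpiles}

Let $p$ be a symmetric probability on $\Z^d$ and $\varphi(z)=\sum_xp(x)\cos(2\pi z\cdot x)$. We assume throughout that $|\varphi(z)|<1$ for $z\notin\Z^d$ and that
\begin{equation}\label{eq-doa}
 b(r)\big(1-\varphi(z/r)\big)\longrightarrow\Lambda(z)\qquad\text{locally uniformly as }r\to\infty.
\end{equation}
Here $b$ is regularly varying of index $\gamma\in(0,2]$, and $\Lambda(z)>0$ for $z\ne o$. This says that $p$ is aperiodic and attracted to a $d$-dimensional $\gamma$-stable law. Set $b_n=\lceil b(n)\rceil$.

The law $p(x)\propto\|x\|^{-d-\alpha}$ of \cite{CJR} satisfies \eqref{eq-doa} with $\gamma=\min\{\alpha,2\}$ and $\Lambda(z)=\|z\|^\gamma$. The function $b(r)$ is a constant multiple of $r^\alpha$, $r^2/\log r$ or $r^2$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. The nearest neighbour model is covered through the lazy walk, which only doubles the odometer.

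Let $(X_t)$ be the walk with steps $p$, projected to $\Z^d_n$. Its transition matrix is $P$, and its law from $x$ is $\bP_x$. Put
\[
 G_k=\sum_{t<k}P^t,\qquad g(x,y)=\sum_{t\ge0}\big(P^t(x,y)-N^{-1}\big),
\]
so that $(I-P)gf=f^\circ$. For a nonempty set $B$, let $\tau^B=\min\{t\ge0:X_t\in B\}$ and
\[
 G^Bf(x)=\bE_x\sum_{t<\tau^B}f(X_t),\qquad T^B=G^B1,\qquad H^Bf(x)=\bE_xf(X_{\tau^B}).
\]
The kernel of $G^B$ is symmetric.

The weights $(\sigma_x)$ are i.i.d.\ with mean zero and variance one, and their law does not depend on $n$. We write $\PP$ and $\E$ for the joint law of the weights and an independent walk started at $o$. Let $\eta=g\sigma$.

\begin{definition}
The sandpile with deficit $\eps\ge0$ starts from the configuration $1+\xi_\eps$, where
\[
 \xi_\eps=\sigma-\bar\sigma-\eps .
\]
At each step, every site $x$ with mass above one sends the fraction $P(x,y)$ of its excess to $y$. The odometer $u_\eps(x)$ is the total mass ever sent by $x$.
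\end{definition}

\subsection{Fourier analysis on the torus}

The functions $\psi_w(x)=e^{2\pi iw\cdot x/n}$ satisfy $(I-P)\psi_w=\lambda_w\psi_w$ with $\lambda_w=1-\varphi(w/n)$. Let $\widehat f(w)=N^{-1}\sum_xf(x)\psi_{-w}(x)$. We denote by $H^\beta$ the space of mean zero distributions on $\T^d$ with finite norm
\[
 \|F\|_{H^\beta}^2=\sum_{w\in\Z^d\setminus\{o\}}\|w\|^{2\beta}|\widehat F(w)|^2 .
\]
Given deficits $\eps_n$, let $U_n$ be the function on $\T^d$ equal to $u^\circ_{\eps_n}(x)$ on the cube of side $1/n$ centred at $x/n$.

\subsection{The limiting fields}

Let $W$ be real white noise on $\T^d$ with its zero mode removed. For $\kappa\in[0,\infty)$, define the mean zero field $\Xi^\kappa$ by
\[
 \widehat{\Xi^\kappa}(w)=\frac{\widehat W(w)}{\kappa+\Lambda(w)},\qquad w\ne o.
\]
For $\Lambda(w)=\|w\|^\gamma$, the field $\Xi^0$ is the fractional Gaussian field of \cite{CJR}. In particular, $\gamma=1$ gives the Gaussian free field and $\gamma=2$ the bi-Laplacian field.

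\section{Results}\label{sec-res}

\subsection{Stabilisation and the contact set}

For $\eps>0$ define the contact set, its hitting time and the mean of that time by
\[
 A_\eps=\{x:u_\eps(x)=0\},\qquad\tau_\eps=\tau^{A_\eps},\qquad T_\eps=T^{A_\eps}.
\]
By convention, $A_0=\emptyset$ and $\tau_0=\infty$. The next lemma is the representation of \cite{BPS}, adapted to our setting. We drop the index $\eps$ when it is clear.

\begin{lemma}\label{lem-rep}
For $\eps\ge0$, the odometer is finite and $u=(\xi+Pu)^+$. The depth of the holes, $\nu=(I-P)u-\xi$, is nonnegative, vanishes outside $A$ and has average $\eps$. For every integrable stopping time $\vartheta$,
\begin{equation}\label{eq-stop}
 u(x)=\bE_x\sum_{t<\vartheta}(\xi+\nu)(X_t)+\bE_xu(X_\vartheta).
\end{equation}
If $\eps>0$, then $u=G^A\xi=\max_BG^B\xi$. Increasing $\xi$ pointwise increases $u$ and decreases $\nu$ and $A$.
\end{lemma}

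\subsection{The crossover for $d>2\gamma$}

We define the effective mass through the median of the hitting time:
\[
 \ts(\eps)=\min\{t\ge1:\PP(\tau_\eps\le t)\ge1/2\},\qquad m_n=\frac{\log2}{\ts(\eps_n)}.
\]
It is deterministic and nondecreasing in $\eps_n$, and it vanishes when $\eps_n=0$.

\begin{theorem}\label{thm-cross}
Let $d>2\gamma$ and $\eps_n\to0$, and suppose that $b_nm_n\to\kappa\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $\kappa<\infty$, then $n^{d/2}b_n^{-1}U_n$ converges in law to $\Xi^\kappa$ in $H^\beta$ for every $\beta<\gamma-d/2$.
\item[(ii)] Let $\kappa=\infty$ and $\beta<-d/2$. Then $n^{d/2}b_n^{-1}U_n\to0$ in probability in $H^\beta$. If moreover $\E|\sigma_o|^q<\infty$ for some $q>2+2\gamma/d$, then $n^{d/2}m_nU_n$ converges in law to $W$ in $H^\beta$.
\end{enumerate}
Every $\kappa\in[0,\infty]$ arises from some sequence $\eps_n\to0$.
\end{theorem}

The hypothesis on $b_nm_n$ always holds along subsequences. Hence, for $d>2\gamma$ and $\eps_n\to0$, the field $n^{d/2}b_n^{-1}U_n$ converges to $\Xi^0$ if and only if $b_nm_n\to0$. The next result relates the mass to the deficit. Put $\vs^2=\int_{\T^d}(1-\varphi(z))^{-2}\,dz$, which is finite for $d>2\gamma$.

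\begin{theorem}\label{thm-mass}
Let $d>2\gamma$, $\eps_n\to0$ and $\eps_n\ge n^{-\gamma-o(1)}$. If $\E|\sigma_o|^q<\infty$ with $q\ge2$, then
\[
 c\,\eps_n^{q/(q-1)}\le m_n\le\eps_n^{1-o(1)}.
\]
If the weights are Gaussian, then $m_n\sim\vs^{-1}\eps_n\sqrt{2\log(1/\eps_n)}$.
\end{theorem}

Since the mass is monotone in the deficit, for Gaussian weights Theorem~\ref{thm-cross} therefore holds with
\[
 \kappa=\lim_{n\to\infty}\vs^{-1}\,b_n\,\eps_n\sqrt{2\gamma\log n},
\]
whenever this limit exists in $[0,\infty]$.

\subsection{Scaling limit of the odometer in every dimension}

\begin{theorem}\label{thm-all}
Let $d\ge1$, $\theta=\min\{\gamma,d/2\}$ and $c>0$.
\begin{enumerate}
\item[(i)] If $\eps_n\le n^{-\theta-c}$, or if $\eps_n=o(n^{-d/2})$, then $n^{d/2}b_n^{-1}U_n$ converges in law to $\Xi^0$ in $H^\beta$ for every $\beta<\min\{\gamma-d/2,1/2\}$.
\item[(ii)] Suppose that the weights have all moments, that $\eps_n\ge n^{-\theta+c}$, and that $\PP(\sigma_o>\limsup_n\eps_n)>0$. Then there are constants $a_n=\eps_n^{-\gamma/\theta}n^{o(1)}$ such that $n^{d/2}a_n^{-1}U_n$ converges in law to $W$ in $H^\beta$ for every $\beta<-d/2$.
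\end{enumerate}
\end{theorem}

The last hypothesis in (ii) only ensures that a positive fraction of the sites topple.

\begin{remark}
The ranges of $\beta$ for convergence to $\Xi^\kappa$ and $W$ cannot be enlarged. Almost surely $\Xi^\kappa\notin H^{\gamma-d/2}$ and $W\notin H^{-d/2}$, and nonconstant step functions are not in $H^{1/2}$. In our notation, the range in \cite{CJR} is $\beta<-\max\{\gamma+d/2,d\}$. For $\alpha=2$ our normalisation contains the factor $\log n$, in agreement with the eigenvalue asymptotics of \cite{CJR}, whereas the statement of their theorem has $\sqrt{\log n}$.
\end{remark}

\begin{remark}
For $d\le2\gamma$ we do not identify the limits in the remaining window $\eps_n=n^{-d/2+o(1)}$. We also do not claim that the moment assumption in Theorem~\ref{thm-all}(ii) is optimal.
\end{remark}

\section{Proofs}\label{sec-proofs}

\subsection{Estimates for the walk and the odometer}

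Let $\sigma'$ be an independent copy of $\sigma$, and let $\sigma^y$ be $\sigma$ with $\sigma_y$ replaced by $\sigma'_y$. The Efron--Stein inequality states that $\var F\le\frac12\sum_y\E|F(\sigma)-F(\sigma^y)|^2$. Suppose that $F$ and $F'$ are Lipschitz in each $\sigma_y$, with constants $c_y$ and $c'_y$. The decomposition into martingale differences and Burkholder's inequality give, for $q\ge2$,
\begin{equation}\label{eq-lip}
 |\cov(F,F')|\le\sum_yc_yc_y',\qquad \E|F-\E F|^q\le C_q\,\E|\sigma_o|^q\Big(\sum_yc_y^2\Big)^{q/2}.
\end{equation}
For Gaussian weights, $F-\E F$ has Gaussian tails with variance parameter $\sum_yc_y^2$. We refer to \cite{BLM} for background on these inequalities.

\begin{lemma}\label{lem-walk}
Let $0<\gamma'<\gamma$ and $0<D<d/\gamma$.
\begin{enumerate}
\item[(i)] $c\|w\|^{\gamma'}/b_n\le\lambda_w\le C\|w/n\|^{\gamma'}$ for $w\in\Z^d_n$.
\item[(ii)] $|P^t(x,y)-N^{-1}|\le C(1+t)^{-D}$. For $t\ge b_n$, it is also at most $CN^{-1}e^{-ct/b_n}$.
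\item[(iii)] $\bP_o(\|X_t\|>R)\le CtR^{-\gamma'}$.
\item[(iv)] $G^B(x,y)\le G_{b_n}(x,y)+CT^B(x)/N$ and $\max T^B\le b_n+C\,\overline{T^B}$.
\item[(v)] If $N^{-1}\sum_x\bP_x(\tau^B\le j)\ge r>0$, then $\max T^B\le C(j+b_n)/r$. In particular, $T^B\le CNb_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-doa}, $1-\varphi(z)\asymp1/b(1/\|z\|)$ near the origin. By aperiodicity, $1-|\varphi|\ge c(1-\varphi)$. Potter's bounds \cite{BGT} give (i), and also $1-|\varphi(z)|\ge c\|z\|^{d/D}$ on $[-\frac12,\frac12]^d$. Inserting these bounds in $|P^t(x,y)-N^{-1}|\le N^{-1}\sum_{w\neq o}|\varphi(w/n)|^t$ gives (ii). Part (iii) follows from the truncation inequality for characteristic functions and $1-\varphi^t\le t(1-\varphi)$.

By (ii), $\bP_x(X_{t+b_n}=y,\tau^B>t+b_n)\le C\bP_x(\tau^B>t)/N$. Summing over $t$, and then over $x$, gives (iv). Finally, $P^{Kb_n}\ge1/(2N)$ for a large constant $K$. So in (v), from any starting point, $B$ is hit within $Kb_n+j$ steps with probability at least $r/2$.
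\end{proof}

If $2<D<d/\gamma$, then (ii) and dominated convergence give
\begin{equation}\label{eq-g}
 \|g(o,\cdot)\|_2^2=\sum_{t,t'\ge0}\big(P^{t+t'}(o,o)-N^{-1}\big)\to\vs^2,\qquad\|P^kg(o,\cdot)\|_2^2\le Ck^{2-D}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-rep}]
Let $u^j$ be the mass sent in the first $j$ steps. The configuration at time $j$ is $1+\xi-(I-P)u^j$, so $u^{j+1}=\max\{u^j,\xi+Pu^j\}$. By induction, this equals $(\xi+Pu^j)^+$. Hence, by dynamic programming,
\begin{equation}\label{eq-horizon}
 u^j(x)=\max_{\vartheta\le j}\bE_x\sum_{t<\vartheta}\xi(X_t).
\end{equation}
As $\xi=(I-P)\eta-\eps$, this is at most $\max\eta-\min\eta$. Letting $j\to\infty$ gives $u=(\xi+Pu)^+$ and $\nu=(\xi+Pu)^-$, together with the monotonicity. Averaging the definition of $\nu$ gives $\bar\nu=\eps$, so $A\neq\emptyset$ if $\eps>0$. Optional stopping gives \eqref{eq-stop}, and the choice $\vartheta=\tau^B$ gives $u\ge G^B\xi$, with equality for $B=A$.
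\end{proof}

For $0<\eps'<\eps$, the lemma shows that $V=(u_{\eps'}-u_\eps)/(\eps-\eps')$ satisfies
\begin{equation}\label{eq-V}
 T_\eps\le V\le T_{\eps'},\qquad V\le1+PV,\qquad V=1+PV\ \text{ outside }A_\eps .
\end{equation}
Also, $\eps\mapsto A_\eps$ is right-continuous on $(0,\infty)$, since $u_\eps$ is continuous and nonincreasing in $\eps$.

The Fourier coefficient of $U_n$ at $w'\equiv w \pmod n$ is $\widehat{u^\circ}(w)\prod_i\frac{\sin(\pi w'_i/n)}{\pi w_i'/n}$. In each coordinate, the squares of these factors sum to one over the residue class. For $0<\beta<1/2$, their sum against $|w_i'|^{2\beta}$ is at most $|w_i|^{2\beta}+Cn^{2\beta}(w_i/n)^2\le C|w_i|^{2\beta}$. For $\beta\le0$ we simply use $\|w'\|\ge\|w\|$. Therefore
\begin{equation}\label{eq-norm}
 \|U_n\|^2_{H^\beta}\le C\sum_{w\in\Z^d_n\setminus\{o\}}\|w\|^{2\beta}|\widehat u(w)|^2,\qquad\beta<1/2.
\end{equation}
The embedding $H^{\beta'}\subset H^\beta$ is compact for $\beta'>\beta$. So each of our limit theorems follows from two facts: joint convergence of finitely many Fourier coefficients, and boundedness in probability of the norm for every $\beta$ in the stated range. By Lindeberg's theorem, the variables $\sqrt N\widehat\sigma(w)$, $w\ne o$, converge jointly to $\widehat W(w)$.

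\subsection{The massless regime}

\begin{proposition}\label{prop-massless}
Let $d\ge1$ and $\beta<\min\{\gamma-d/2,1/2\}$. For all deficits, $n^{d/2}b_n^{-1}U_n$ is tight in $H^\beta$. It converges in law to $\Xi^0$ if $\eps_n=o(N^{-1/2})$, or if $\tau_{\eps_n}/b_n\to\infty$ in probability.
\end{proposition}

\begin{proof}
For $w\neq o$ we have
\begin{equation}\label{eq-fourier}
 \lambda_w\widehat u(w)=\widehat\sigma(w)+\widehat\nu(w),
\end{equation}
and $\E\widehat\nu(w)=0$ by translation invariance. Let $f=\psi_{-w}$ and $\eps>0$. The function $(I-P)H^Af$ vanishes outside $A$, and $u$ vanishes on $A$. Thus $H^Af$ is orthogonal to $(I-P)u=\xi+\nu$, that is,
\[
 N\widehat\nu(w)=-\sum_y\xi(y)H^Af(y).
\]
So $N\widehat\nu(w)$ is a continuous piecewise affine function of $\sigma$. Its slope in $\sigma_y$ is $-(H^Af)^\circ(y)$, of modulus at most $2$. Hence $N\E|\widehat\nu(w)|^2\le4$, and tightness follows from \eqref{eq-norm} and Lemma~\ref{lem-walk}(i).

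It remains to prove that $\sqrt N\widehat\nu(w)\to0$ in probability. This is clear if $\eps=o(N^{-1/2})$, because $|\widehat\nu(w)|\le\eps$. So assume that $\tau_\eps/b_n\to\infty$ and $\eps>\delta:=N^{-3/4}$. Since $\nu_\eps-\nu_{\eps-\delta}$ is nonnegative with average $\delta$, it suffices to show that $F=N\widehat{\nu}_{\eps-\delta}(w)$ has variance $o(N)$.

Suppose that $|\sigma_o-\sigma'_o|\le N^{1/4}$. At every point of the segment from $\sigma$ to $\sigma^o$, the function $\xi_{\eps-\delta}$ dominates the function $\xi_\eps$ of the lower endpoint. The corresponding contact set $B$ is therefore contained in $A_\eps(\sigma)$ or in $A_\eps(\sigma^o)$. Comparing $H^Bf$ with $P^{Kb_n}H^Bf$ and using Lemma~\ref{lem-walk}(ii), we get, for integers $K\ge1$,
\[
 |(H^Bf)^\circ(o)|\le2\bP_o(\tau^B<Kb_n)+Ce^{-cK}.
\]
It follows that $F(\sigma)-F(\sigma^o)\to0$ in probability. This difference is bounded by $2|\sigma_o-\sigma_o'|$, so it tends to zero in $L^2$. The Efron--Stein inequality and translation invariance complete the proof.
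\end{proof}

\subsection{Stability of the contact set}

From here until the end of Subsection~\ref{sub-mass}, we assume $d>2\gamma$.

\begin{lemma}\label{lem-apriori}
Let $\zeta=g\chi$, where $(\chi_x)$ are i.i.d., centred, independent of the walk, and have a finite moment of order $q\ge2$. For every random time $\vartheta$ and every $e\in(0,1]$,
\[
 \E|\zeta(X_\vartheta)|\le e\,\E\vartheta+Ce^{-1/(q-1)}.
\]
In particular, if $\E|\sigma_o|^q<\infty$, then $\E\tau_\eps\le C\eps^{-q/(q-1)}$ for $0<\eps\le1$.
\end{lemma}

\begin{proof}
Put $r=e^{-1/(q-1)}$. Then $|\zeta(X_\vartheta)|\le r+e\vartheta+\sum_t(|\zeta(X_t)|-r-et)^+$. Each $\zeta(X_t)$ has the law of $\zeta(o)$, whose $q$th moment is bounded by \eqref{eq-lip} and \eqref{eq-g}. With $Y=(|\zeta(o)|-r)^+$, the sum therefore has mean at most $\E[Y+Y^2/e]\le C+Cr^{2-q}/e\le Cr$.

For the last claim, average $0\le u(o)=\eta(o)-\bE_o\eta(X_\tau)-\eps T(o)$ and take $e=\eps/2$. Note that $\E\tau<\infty$ by Lemma~\ref{lem-walk}(v).
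\end{proof}

The next proposition is the key estimate. If two very different stopping rules were both almost optimal, one could perturb the weights and gain by choosing the better of the two. This is impossible when the perturbation preserves the law of the weights.

\begin{proposition}\label{prop-stab}
Let $0\le\eps'<\eps\to0$, and let the integer $j$ depend on $n$. Suppose that, for some $c>0$,
\[
 N\eps^2\ge\eps^{-c},\qquad j=O(\eps^{-2}),\qquad j(\eps-\eps')\le\eps^c .
\]
Then $\PP(\tau_\eps\le j,\ \tau_{\eps'}>\tau_\eps+\eps^{-\rho})\to0$ for every $\rho>0$.
\end{proposition}

\begin{proof}
We may take $\rho$ small. Put $k=\lceil\eps^{-\rho}\rceil$, $\delta=\eps-\eps'$ and $\tau=\tau_\eps$. We show that $\pi_n=\PP(\tau\le j,\ \tau_{\eps'}\ge\tau+k)$ tends to zero.

\smallskip\noindent\emph{Step 1: a second, almost optimal rule.}
On $\{\tau>j\}$ let $\vartheta=\tau$. On $\{\tau\le j\}$ let $\vartheta$ be the smaller of $\tau_{\eps'}$ and the first visit to $A_\eps$ at or after time $\tau+k$. Then $\vartheta\ge\tau$ and $X_\vartheta\in A_\eps$. Moreover, $\vartheta$ is at most the first visit to $A_\eps$ at or after time $j+k$, so $\E\vartheta\le j+k+\E\tau\le C\eps^{-2}$. Before time $\vartheta$, the walk visits $A_\eps$ only at times less than $j+k$, and only at sites where $\nu_{\eps'}=0$. Since $\nu_\eps-\nu_{\eps'}\ge0$ has average $\delta$,
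\begin{equation}\label{eq-loss}
 \E\sum_{t<\vartheta}\nu_\eps(X_t)\le(j+k)\delta .
\end{equation}

\smallskip\noindent\emph{Step 2: a perturbation preserving the law.}
Let $\mathcal B$ be the ball of radius $k^{4/\gamma}$ around $X_\tau$ in $\Z^d_n$, and put $s=1/(2|\mathcal B|)$, a deterministic number. Independently at each site $y$, replace $\sigma_y$ by $\sigma_y'$ with probability $s/(1+|\sigma_y-\sigma'_y|)$. Call the result $\sigma+\Delta$. The replacement probability is symmetric in $\sigma_y$ and $\sigma'_y$, so $\sigma+\Delta$ has the law of $\sigma$. Given $\sigma$, the $\Delta_y$ are independent, and
\[
 \PP(\Delta_y\ne0\mid\sigma)\le s,\qquad\E\big[|\Delta_y|\bigm|\sigma\big]\ge c_1s,\qquad\E[\Delta_y\mid\sigma]=s\chi_y .
\]
Here $c_1=\inf_{z\in\mathbb R}\E\frac{|\sigma_o-z|}{1+|\sigma_o-z|}$ is positive because $\sigma_o$ is not constant, and the variables $\chi_y=\E\big[\frac{\sigma'_y-\sigma_y}{1+|\sigma_y'-\sigma_y|}\bigm|\sigma_y\big]$ are i.i.d., centred and bounded. Put $\zeta=g\chi$. Lemma~\ref{lem-apriori}, with $e=\eps^2$ and arbitrarily large $q$, gives
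\begin{equation}\label{eq-drift}
 \E\big[|\zeta(o)|+|\zeta(X_\tau)|+|\zeta(X_\vartheta)|\big]\le\eps^{-o(1)}.
\end{equation}

\smallskip\noindent\emph{Step 3: choosing the better rule.}
Let $h(y)$ be the expected number of visits to $y$ during $[\tau,\vartheta)$, given $\sigma$ and the walk up to time $\tau$. Put
\[
 Q=\sum_yh(y)\Delta^\circ_y=\sum_yh^\circ(y)\Delta_y .
\]
For the weights $\sigma+\Delta$, consider the rule which stops at $\tau$ if $Q\le0$ and at $\vartheta$ otherwise. Apply \eqref{eq-stop} with this rule to both sets of weights. This gives
\[
 u(o;\sigma+\Delta)\ge u(o;\sigma)-\bE_o\sum_{t<\vartheta}\nu_\eps(X_t)+\bE_o\sum_{t<\tau}\Delta^\circ(X_t)+\bE_oQ^+ .
\]
The two odometers have the same mean. As $\E[\Delta^\circ\mid\sigma]=s(I-P)\zeta$, the third term on the right has mean $s\E[\zeta(o)-\zeta(X_\tau)]$. Likewise, $\E Q=s\E[\zeta(X_\tau)-\zeta(X_\vartheta)]$. Using $|Q|=2Q^+-Q$, \eqref{eq-loss} and \eqref{eq-drift}, we obtain
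\begin{equation}\label{eq-Qup}
 \E|Q|\le2(j+k)\delta+s\,\eps^{-o(1)}.
\end{equation}

\smallskip\noindent\emph{Step 4: a lower bound for $\E|Q|$.}
Let $\E^*$ denote expectation given $\sigma$ and the walk up to time $\tau$. Let $Q_1$ be the part of $\sum_yh^\circ(y)\Delta_y$ with $y\in\mathcal B$. With conditional probability at least $1/2$, all $\Delta_y$ in $\mathcal B$ vanish. Hence, for real $z$, the quantity $\E^*|z+Q_1|$ is at least $|z|/2$. It is also at least $\E^*|Q_1|-|z|$, and so it is at least $\E^*|Q_1|/3$. Restricting to the events on which exactly one $\Delta_y$ in $\mathcal B$ is nonzero, we get
\[
 \E^*|Q|\ge\frac13\E^*|Q_1|\ge\frac{c_1s}{6}\sum_{y\in\mathcal B}|h^\circ(y)|\ge\frac{c_1s}6\Big(\sum_{y\in\mathcal B}h(y)-|\mathcal B|\,\bar h\Big).
\]
By Lemma~\ref{lem-walk}(iii), $\PP(X_{\tau+t}\notin\mathcal B)\le C/k$ for $t<k$. Thus $\E\sum_{y\in\mathcal B}h(y)\ge k\pi_n-C$. Also $\E\bar h\le\E\vartheta/N\le C\eps^c$. Comparing with \eqref{eq-Qup} and dividing by $s$, we find
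\[
 k\pi_n\le C|\mathcal B|\,(\eps^c+\eps^{1-\rho})+\eps^{-o(1)}.
\]
Since $|\mathcal B|\le C\eps^{-4d\rho/\gamma}$, the right-hand side is $o(k)$ when $\rho$ is small.
\end{proof}

\begin{corollary}\label{cor-lower}
If $\eps\to0$ and $0<c<1$, then $\PP\big(\tau_\eps\le\min\{\eps^{-1},\sqrt N\}^{1-c}\big)\to0$.
\end{corollary}

\begin{proof}
Let $M$ be the minimum. Apply Proposition~\ref{prop-stab} to the deficits $0$ and $M^{-1+c/2}\ge\eps$, with $j=\lfloor M^{1-c}\rfloor$. Then use $\tau_0=\infty$ and monotonicity.
\end{proof}

\subsection{The contact set kills at a constant rate}\label{sub-exp}

In this subsection, $0<\eps\to0$ and $\ts=\ts(\eps)\le b_n^{1+o(1)}$. Since $b_n=N^{\gamma/d+o(1)}$ and $\gamma/d<1/2$, Corollary~\ref{cor-lower} and Lemma~\ref{lem-apriori} give
\begin{equation}\label{eq-teps}
 \eps^{-1+o(1)}\le\ts\le C\eps^{-2}.
\end{equation}
Fix any $D\in(2,d/\gamma)$ and put
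\[
 a=(D-2)/8,\qquad\delta=\ts^{-1-a}=o(\eps),\qquad m=\ts^{-1}\log2 .
\]

\begin{proposition}\label{prop-exp}
There is $L=C(\ts+b_n)$ such that the following hold for the translation invariant event $\cG=\{\max T_{\eps-\delta}\le L\}$.
\begin{enumerate}
\item[(a)] $\PP(\cG)\to1$. For Gaussian weights, $\PP(\cG^c)\le C\exp(-n^c)$.
\item[(b)] Both $m\tau_\eps$ and $m\tau_{\eps-\delta}$ converge in law to a standard exponential variable.
\item[(c)] $\E[\,|mT_\eps(o)-1|\,;\cG]\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For large $n$ we have $N\ge(\ts+b_n)^D$, and so $\delta^2N\ge b_n^{6a}$. Fix $r>0$. By \eqref{eq-teps}, Proposition~\ref{prop-stab} applies to the deficits $\eps-2\delta$ and $\eps+\delta$, with $j=\lfloor r\ts\rfloor$ and $\rho=1/2$. By stationarity, $\PP(\tau_e=t)$ is nonincreasing in $t$, hence at most $1/(t+1)$. As $\eps^{-1/2}=o(\ts)$, we conclude that
\begin{equation}\label{eq-same}
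 \sup_{\eps-2\delta\le e\le\eps+\delta}\big|\PP(\tau_e\le r\ts)-\PP(\tau_\eps\le r\ts)\big|\to0\qquad\text{for every }r>0 .
\end{equation}

\smallskip\noindent\emph{Step 1: proof of (a).}
Take $r=1$ in \eqref{eq-same}. For large $n$, the average of $\bP_x(\tau_{\eps-2\delta}\le\ts)$ over $x$ exceeds $1/4$ with probability at least $1/4$. By Lemma~\ref{lem-walk}(v), $\PP(\overline T_{\eps-2\delta}\le L_0)\ge1/4$ for some $L_0=C(\ts+b_n)$. We claim that
\[
 \Phi_e:=\int_e^\infty\min\{\overline T_z,3L_0\}\,dz=\max_\mu\sum_B\mu(B)\,\overline{G^B\xi_e},
\]
where $\mu$ ranges over probabilities on nonempty sets with $\sum_B\mu(B)\overline{T^B}\le3L_0$.

To see this, let $e^*$ be the least $z\ge e$ with $\overline T_z\le3L_0$. The function $\bar u_z$ has slope $-\overline T_z$ and vanishes for large $z$. So $\Phi_e=\bar u_{e^*}+3L_0(e^*-e)$, which bounds the value of every admissible $\mu$. If $e^*=e$, equality holds for the point mass at $A_e$. Otherwise it holds for a mixture of $A_{e^*}$ and its left limit, both of which are optimal at $e^*$.

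By the claim and Lemma~\ref{lem-walk}(iv), $\Phi_e$ is Lipschitz in each $\sigma_y$ with constant $CL_0/N$. Hence $\Phi_{\eps-2\delta}-\Phi_{\eps-\delta}$ has variance at most $CL_0^2/N=o(\delta^2L_0^2)$. It is at most $\delta L_0$ with probability at least $1/4$, so it is at most $2\delta L_0$ with probability tending to one. For Gaussian weights, the exceptional probability is at most $C\exp(-c\delta^2N)$. On the other hand, this difference is at least $\delta\min\{\overline T_{\eps-\delta},3L_0\}$. Thus $\overline T_{\eps-\delta}\le2L_0$ outside the exceptional event, and (a) follows from Lemma~\ref{lem-walk}(iv).

\smallskip\noindent\emph{Step 2: difference quotients are almost constant.}
Define
\[
 \tilde u_e(x)=\max\{G^B\xi_e(x):\max T^B\le L\}.
\]
This field is stationary and convex in $e$. On $\cG$ it equals $u_e$ for all $e\ge\eps-\delta$. By Lemma~\ref{lem-walk}(iv), $P^k\tilde u_e(o)$ is Lipschitz in $\sigma_y$ with constant
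\[
 \Gamma_k(y)=\sum_{k\le t<k+b_n}P^t(o,y)+CL/N .
\]
Using Lemma~\ref{lem-walk}(ii) and $N\ge L^D$, we get for $k\ge1$
\begin{equation}\label{eq-Gamma}
 \|\Gamma_k\|_2^2\le C\Big(k^{2-D}+\frac{L^2}N\Big)\le C\min\{k,\ts\}^{-8a},\qquad\Gamma_k(o)\le C\Big(k^{1-D}+\frac LN\Big).
\end{equation}
Put
\[
 V^-=\frac{\tilde u_{\eps-\delta}-\tilde u_\eps}\delta,\quad V^+=\frac{\tilde u_\eps-\tilde u_{\eps+\delta}}\delta,\quad M^\pm=\E V^\pm(o),\quad Z_k^\pm=P^kV^\pm(o)-M^\pm .
\]
Then $0\le M^+\le M^-$. By \eqref{eq-lip} and \eqref{eq-Gamma}, $\E(Z_k^\pm)^2\le C\ts^{2-2a}$ for $k\ge\sqrt\ts$. On $\cG$, the function $k+P^kV^\pm-V^\pm$ is nonnegative by \eqref{eq-V}, and its average is $k$. Taking $k=\lceil\sqrt\ts\,\rceil$, we obtain
\begin{equation}\label{eq-const}
 \E[\,|V^\pm(o)-M^\pm|\,;\cG]\le2k+\E|Z_k^\pm|=o(\ts).
\end{equation}

\smallskip\noindent\emph{Step 3: proof of (b) and (c).}
Let $j=\lfloor r\ts\rfloor$. On $\cG$, optional stopping in \eqref{eq-V} gives
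\begin{align*}
 V^-(o)&\le\bE_o[\tau_{\eps-\delta}\wedge j]+\bE_o[V^-(X_j);\tau_{\eps-\delta}>j],\\
 V^+(o)&\ge\bE_o[\tau_{\eps+\delta}\wedge j]+\bE_o[V^+(X_j);\tau_{\eps+\delta}>j].
\end{align*}
Integrate over $\cG$ and use \eqref{eq-const} and \eqref{eq-same}. With $F_n(r)=\PP(\tau_\eps\le r\ts)$, the result is
\[
 \frac{M^-}\ts\big(F_n(r)-o(1)\big)-o(1)\le\int_0^r(1-F_n)\le\frac{M^+}\ts\big(F_n(r)+o(1)\big)+o(1).
\]
At $r=1$, both $F_n(1)$ and the integral lie in $[1/2,1]$. Since $M^+\le M^-$, the ratios $M^\pm/\ts$ are bounded away from $0$ and $\infty$, and their difference tends to zero. Any subsequential limit $(F,M)$ of $(F_n,M^+/\ts)$ satisfies $MF(r)=\int_0^r(1-F)$, so $F(r)=1-\exp(-r/M)$. As $\ts$ is the median, $M=1/\log2$. With \eqref{eq-same}, this proves (b). Finally, $V^+\le T_\eps\le V^-$ on $\cG$, so (c) follows from \eqref{eq-const}.
\end{proof}

Assume for the rest of this subsection that $\liminf b_nm>0$. For a stationary random function $F$, write $\|F\|_{\cG}=\E[\,N^{-1}\sum_x|F(x)|\,;\cG]$. We use the same notation for nonstationary $F$.

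\begin{lemma}\label{lem-resolvent}
For fixed $w$, we have $m\,\|G^A\psi_w-(m+\lambda_w)^{-1}\psi_w\|_\cG\to0$.
\end{lemma}

\begin{proof}
Write $f=\psi_w$ and $\lambda=\lambda_w=O(m)$. The operators $P_A^tF(x)=\bE_x[F(X_t);\tau>t]$ form a semigroup of contractions for $\|\cdot\|_\cG$. Fix a small $s>0$, and put $k=\lfloor s/m\rfloor$ and $h(x)=\bP_x(\tau\le k)$. We have $T(x)=\bE_x[\tau\wedge k]+P_A^kT(x)$. By Proposition~\ref{prop-exp}(c), $\|h-m\bE_\cdot[\tau\wedge k]\|_\cG\to0$. Since $0\le k-\bE_x[\tau\wedge k]\le kh(x)$, it follows that
\[
 \|h\|_\cG\le s+o(1),\qquad\|h-s\|_\cG\le s^2+o(1).
\]

The martingale $f(X_t)+\lambda\sum_{i<t}f(X_i)$ has increments of variance at most $2\lambda$. By Doob's inequality, $\bE_x\max_{t\le k}|f(X_t)-f(x)|\le C\sqrt s$. On $\{\tau\le k\}$, split $f(X_k)-f(X_0)$ at time $\tau$. Under the uniform starting law, time reversal turns the first piece into the increment from the last visit to $A$ until time $k$. That visit occurs at or after $\tau$. The strong Markov property at $\tau$ therefore gives
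\[
 \frac1N\sum_x\bE_x[\,|f(X_k)-f(x)|\,;\tau\le k]\le C\sqrt s\;\bar h .
\]
Now $P_A^kf(x)=(1-\lambda)^kf(x)-\bE_x[f(X_k);\tau\le k]$. Combining the last two displays,
\[
 \|P_A^kf-e^{-k(m+\lambda)}f\|_\cG\le Cs^{3/2}+o(1).
\]
Also, $\|P_A^tf-f\|_\cG\le Cs+o(1)$ for $t\le k$. Iterating, for every fixed $K\ge1$,
\[
 \max_{t\le K/m}\|P^t_Af-e^{-t(m+\lambda)}f\|_\cG\le CK\sqrt s+o(1).
\]
By Proposition~\ref{prop-exp}, $m\sum_{t>K/m}\|P_A^t1\|_\cG\to e^{-K}$. Since $G^A=\sum_tP_A^t$, the lemma follows on letting $n\to\infty$, then $s\to0$, and then $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem-ui}
Suppose that $b_nm$ is bounded, or that $\E|\sigma_o|^q<\infty$ with $(q-2)D\ge2$. Then the variables $(1+\sigma_o^2)(mT(o))^2\mathbf 1_{\cG\cap\{|\sigma_o|\le\sqrt N\}}$ are uniformly integrable.
\end{lemma}

\begin{proof}
In the first case, $mT\le mL\le C$ on $\cG$. In the second case, condition on a value of $\sigma_o$ with $|\sigma_o|\le\sqrt N$, and take $k=\lceil\ts(1+|\sigma_o|)^{(q-2)/2}\rceil$. Bounding the conditional variance and the conditional mean separately, we get from \eqref{eq-Gamma}
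\[
 \E[(Z_k^-)^2\mid\sigma_o]\le\frac4{\delta^2}\Big(\|\Gamma_k\|_2^2+(1+|\sigma_o|)^2\Gamma_k(o)^2\Big)\le Ck^2\ts^{-2a}.
\]
On $\cG$ we have $T(o)\le V^-(o)\le k+M^-+Z_k^-$. So the variable in question is at most $C(1+|\sigma_o|)^q$ plus a term tending to zero in $L^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-cross}}

We control the gradient of the odometer only with high probability. We therefore use the following symmetrised form of the convex Poincar\'e inequality, compare \cite[Chapter 3]{BLM}.

\begin{lemma}\label{lem-convex}
Let $\omega_y(\sigma)\ge0$ be measurable and let $r>0$. Let $\mathcal E$ be the event that both $\sum_y\omega_y(\sigma)^2(\sigma_y-\sigma_y')^2$ and $\sum_y\omega_y(\sigma')^2(\sigma_y-\sigma_y')^2$ are at most $r^2$. Suppose that $F$ is convex and has at every $\sigma$ a subgradient whose coordinates are bounded in modulus by $\omega_y(\sigma)$. Then
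\[
 \E[(F(\sigma)-F(\sigma'))^2;\mathcal E]\le4r^2 .
\]
\end{lemma}

\begin{proof}
Fix $\sigma$ and $\sigma'$. For $J\in\{0,1\}^N$, let $\sigma(J)_y=\sigma_y+J_y(\sigma_y'-\sigma_y)$. Call $J$ good if $\sum_y\omega_y(\sigma(J))^2(\sigma_y-\sigma'_y)^2\le r^2$. If there are good points, let $\tilde F$ be the maximum of the supporting affine functions of $J\mapsto F(\sigma(J))$ at those points. Then $\tilde F(J)=F(\sigma(J))$ for good $J$.

Each of these affine functions has a gradient of norm at most $r$. So at every $J$, the squared decreases of $\tilde F$ under single flips sum to at most $r^2$. By the Efron--Stein inequality, $\var\tilde F(J)\le r^2$ for uniform $J$. Hence $\tilde F(J)-\tilde F(1-J)$ has second moment at most $4r^2$. Finally, average over $\sigma$ and $\sigma'$, noting that $(\sigma(J),\sigma(1-J))$ has the law of $(\sigma,\sigma')$.
\end{proof}

By Markov's inequality given $\sigma$,
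\begin{equation}\label{eq-E}
 \PP(\mathcal E^c)\le2\,\E\min\Big\{1,\ r^{-2}\sum_y(1+\sigma_y^2)\,\omega_y(\sigma)^2\Big\}.
\end{equation}
For $h\ge0$, Lemma~\ref{lem-rep} shows that $\sum_xh(x)u(x)$ is convex in $\sigma$, with subgradient $(G^Ah)^\circ$. For real $f$ with $|f|\le1$, we will write $\sum fu$ as the difference of the convex functions $\sum(1+f)u$ and $\sum u$.

\begin{lemma}\label{lem-tight}
Let $\beta<-d/2$. If $r_n^{-2}N^{-1}\sum_y(1+\sigma_y^2)T(y)^2$ is bounded in probability, then so is $r_n^{-1}\sqrt N\|U_n\|_{H^\beta}$.
\end{lemma}

\begin{proof}
Put $Y=r_n^{-1}\sqrt NU_n$. Apply Lemma~\ref{lem-convex} with $\omega=2(T+\overline T)$ and $r=Kr_n\sqrt N$, for large $K$, to the real and imaginary parts of all the $\psi_w$. The event $\mathcal E$ is the same for all $w$. By \eqref{eq-norm} and \eqref{eq-E}, $\|Y(\sigma)-Y(\sigma')\|_{H^\beta}$ is bounded in probability.

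Thus, for $0<\rho<1/2$, there are a constant $K'$ and deterministic mean zero step functions $y_n$ with $\PP(\|Y-y_n\|_{H^\beta}\le K')\ge1-\rho$. The law of $Y$ is invariant under lattice translations, so $y_n$ is within $2K'$ of each of its lattice translates. These translates average to zero. Hence $\|y_n\|_{H^\beta}\le2K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cross}]
\emph{Case $\kappa>0$.} The results of Subsection~\ref{sub-exp} apply. Suppose first that $\kappa<\infty$, or that the moment assumption in (ii) holds. Choosing $D$ close to $d/\gamma$, we may use Lemma~\ref{lem-ui}.

Fix $w\ne o$, and put
\[
 h=|T-m^{-1}|+|G^A\psi_w-(m+\lambda_w)^{-1}\psi_w| .
\]
This field is stationary, and $mh\le2(1+mT)$. By Proposition~\ref{prop-exp} and Lemma~\ref{lem-resolvent}, $mh(o)\to0$ in probability. Since the variance is finite, $\max_y|\sigma_y|\le\sqrt N$ with probability tending to one. Lemma~\ref{lem-ui} therefore gives
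\[
 \frac{m^2}N\sum_y(1+\sigma_y^2)h(y)^2\to0\quad\text{in probability}.
\]
The same then holds with $\omega=h+\bar h$ in place of $h$. Let $f$ be the real or imaginary part of $\psi_w$. The convex functions
\[
 \sum_xu(x)\qquad\text{and}\qquad\sum_x(1+f(x))u(x)-\frac1{m+\lambda_w}\sum_xf(x)\sigma_x
\]
have subgradients bounded by $\omega$. By Lemma~\ref{lem-convex} and \eqref{eq-E}, the variable
\[
 R(\sigma)=m\sqrt N\Big(\widehat u(w)-\frac{\widehat\sigma(w)}{m+\lambda_w}\Big)
\]
satisfies $R(\sigma)-R(\sigma')\to0$ in probability. Translating $\sigma'$ preserves the law of $(\sigma,\sigma')$ and multiplies $R(\sigma')$ by a phase. This phase can be chosen with nonpositive real part. Hence $R\to0$ in probability.

The convergence of Fourier coefficients in (i) and (ii) now follows from $b_n\lambda_w\to\Lambda(w)$. Tightness is given by Proposition~\ref{prop-massless} in (i), and by Lemmas~\ref{lem-ui} and~\ref{lem-tight} in (ii).

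Now let $\kappa=\infty$ and assume only finite variance. Then $T/b_n$ is bounded on $\cG$, and $T(o)/b_n\to0$ in probability. By dominated convergence, Lemma~\ref{lem-tight} applies with some $r_n=o(b_n)$. This proves the first claim of (ii).

\smallskip\noindent\emph{Every $\kappa$ occurs.} The choice $\eps_n=0$ gives $\kappa=0$. The choice $\eps_n=1/\log n$ gives $\kappa=\infty$, by Lemma~\ref{lem-apriori}. For $0<\kappa<\infty$, let
\[
 \eps_n^\kappa=\inf\{\eps>0:\ts(\eps)\le\kappa^{-1}b_n\log2\}.
\]
It tends to zero by Lemma~\ref{lem-apriori}, and it is positive for large $n$ by Corollary~\ref{cor-lower}. The infimum is attained by right-continuity. Thus $\ts(\eps_n^\kappa)\le\kappa^{-1}b_n\log2<\ts(\eps_n^\kappa-\delta)$. By Proposition~\ref{prop-exp}(b), the ratio of the two medians tends to one. So $b_nm_n\to\kappa$ for these deficits.

\smallskip\noindent\emph{Case $\kappa=0$.} For each $\kappa'>0$ we eventually have $\eps_n\le\eps_n^{\kappa'}$. By monotonicity and Proposition~\ref{prop-exp}(b), $\limsup\PP(\tau_{\eps_n}\le Kb_n)\le\kappa'K$ for every $K$. Hence $\tau_{\eps_n}/b_n\to\infty$ in probability, and Proposition~\ref{prop-massless} applies.
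\end{proof}

\subsection{Proof of Theorem~\ref{thm-mass}}\label{sub-mass}

The general bounds follow from Lemma~\ref{lem-apriori} and Corollary~\ref{cor-lower}. Let the weights be Gaussian. Then $\ts\le\eps^{-1-o(1)}\le b_n^{1+o(1)}$, so Proposition~\ref{prop-exp} applies. Together with $T\le CNb_n$, it gives $m\,\E\tau\to1$. We compute $\E\tau$ from the function $h=h(\eps)=\E u_\eps(o)$.

Put $Y=-\eta$, $\vs_n^2=\var Y(o)\to\vs^2$ and $\Psi(z)=\E(Y(o)-z)^+$. Let $k=\lceil\eps^{-\rho}\rceil$ with $\rho>0$ small. Iterating $u=\xi+\nu+Pu$ gives
\begin{equation}\label{eq-local}
 u=h-Y+G_k\nu+R,\qquad R=(P^ku-h)-P^k\eta-k\eps .
\end{equation}
Apply Gaussian concentration to $P^k\tilde u$ and $P^k\eta$, using \eqref{eq-Gamma}, \eqref{eq-g} and Proposition~\ref{prop-exp}(a). This gives $c>0$ such that $\PP(|R(o)|>\eps^c)$ decays faster than any power of $\eps$. Since $\nu\le|\xi|$, such exceptional events contribute $o(\eps)$ to the estimates below.

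Let $g_k=G_k(o,o)$. By Lemma~\ref{lem-walk}(ii), $g_k\to g_\infty=\sum_tp^{*t}(o)\in[1,\infty)$. Where $\nu>0$ we have $u=0$, so \eqref{eq-local} gives $g_k\nu\le(Y-h-R)^+$. As $u\ge0$, it also gives $G_k\nu\ge(Y-h-R)^+$. Taking expectations and using $\E\nu(o)=\eps$, we get
\begin{gather}
 g_k\eps\le\Psi(h-\eps^c)+o(\eps),\label{eq-up}\\
 \Psi(h+\eps^c)\le g_k\eps+\sum_{x\ne o}G_k(o,x)\,\E[\nu(x);Y(o)>h]+o(\eps).\label{eq-low}
\end{gather}
By \eqref{eq-up}, $h^2=O(\log(1/\eps))$. The right-hand side of \eqref{eq-low} is at most $2k\eps$, so $h^2\ge2\vs^2(1-\rho-o(1))\log(1/\eps)$.

For $x\neq o$, we have $\var(Y(o)-Y(x))=N^{-1}\sum_{w\ne o}|1-\psi_w(x)|^2\lambda_w^{-2}\ge1/2$. Hence $\var(Y(o)+Y(x))\le4\vs_n^2-1/2$. Up to an error $o(\eps)$, the sum in \eqref{eq-low} is therefore at most
\[
 k\max_{x\ne o}\E\big(Y(o)+Y(x)-2h+1\big)^+\le Ck\exp\Big(-\frac{(2h-1)^2}{8\vs_n^2-1}\Big).
\]
This is $o(\eps)$ if $\rho$ is small enough. Since $\Psi(h\pm\eps^c)\sim\Psi(h)$, we conclude that
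\[
 \Psi(h(\eps))\sim g_\infty\,\eps .
\]
The same holds with $r\eps$ in place of $\eps$, for each fixed $r>0$. As $(\log\Psi)'(z)\sim-z/\vs_n^2$ for large $z$, we get
\[
 h(\eps)\sim\vs\sqrt{2\log(1/\eps)},\qquad h(\eps)-h(r\eps)\sim\frac{\vs^2\log r}{h(\eps)}\quad(r\neq1).
\]
By \eqref{eq-V}, the quotient $(h(\eps)-h(r\eps))/((r-1)\eps)$ is a lower bound for $\E\tau_\eps$ if $r>1$, and an upper bound if $r<1$. Letting $r\to1$ gives $\E\tau_\eps\sim\vs^2/(\eps h(\eps))$, which is the claim.\qed

\subsection{Proof of Theorem~\ref{thm-all}}

For (i), either $\eps_n=o(N^{-1/2})$, or $d>2\gamma$ and $\eps_n\le n^{-\gamma-c}$. In the second case, $\tau_{\eps_n}/b_n\to\infty$ by Corollary~\ref{cor-lower}. Proposition~\ref{prop-massless} covers both cases.

For (ii), note that any normalisation which works along a subsequence is asymptotic to the ratio of the medians of $\sqrt N|\widehat u(w)|$ and $|\widehat W(w)|$, for a fixed $w\ne o$. We may therefore pass to subsequences and assume that $\eps_n$ converges. If $d>2\gamma$ and $\eps_n\to0$, the claim follows from Theorems~\ref{thm-cross} and~\ref{thm-mass}.

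So assume that $d\le2\gamma$, or that $\eps_n$ has a positive limit. Put
\[
 \ell=\eps^{-2/d},\qquad S=\ell^\gamma\asymp\eps^{-\gamma/\theta}.
\]
Choose $c_0>0$ with $\ell\le n^{1-3c_0}$ for large $n$, and put $R_1=\ell n^{c_0}$ and $R_2=\lfloor\ell n^{2c_0}\rfloor$. Let $\iota>0$ be small. We write $x\preceq y$ if $x\le n^{C\iota}y$ for large $n$, with $C$ independent of $\iota$. The letter $\rho$ denotes positive constants independent of $\iota$. It suffices to prove the convergence, for each small $\iota$, with some $a_n$ satisfying $S\preceq a_n\preceq S$.

An event is \emph{overwhelming} if its complement has probability $O(n^{-K})$ for all $K$. By \eqref{eq-lip}, the event $|\sum_yf(y)\sigma_y|\le n^\iota\|f\|_2$ is overwhelming, uniformly over deterministic $f$.

\smallskip\noindent\emph{Step 1: a finite time horizon.}
Let $D=\min\{2,d/\gamma\}-\iota$ and $k=\lceil(n^{2\iota}/\eps)^{2/D}\rceil$. By Lemma~\ref{lem-walk}(ii),
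\[
 \|P^k(o,\cdot)^\circ\|_2^2\le Ck^{-D},\qquad\|G_k(o,\cdot)^\circ\|_2^2\le Ck^{2-D}.
\]
So, on an overwhelming event, $|P^k\sigma^\circ|\le\eps/2$ and $|G_k\sigma^\circ|\le\eps k/4$ at all sites. Since $\sigma^\circ=(I-P)G_k\sigma^\circ+P^k\sigma^\circ$, on this event $0\le G^A\xi\le\eps k/2-\eps T/2$. Thus $\max T\le k$. For $j=\lceil n^\iota k\rceil\preceq S$, the Markov property then gives $\bP_x(\tau>j)\le2^{-\lfloor n^\iota/2\rfloor}$.

For real $e$, let $v_e$ be the right-hand side of \eqref{eq-horizon} with $\sigma-e$ in place of $\xi$. By \eqref{eq-stop}, $0\le u-v_{\eps+\bar\sigma}\le(\max u)\,\bP_\cdot(\tau>j)$. Since $\max u\le2\max|\eta|$ has polynomially bounded moments, this difference is $O(n^{-K})$ in $L^2$ for all $K$.

We need some properties of $v_e$. Clearly $|v_e-v_{e'}|\le j|e-e'|$. The slope of $v_e(x)$ in $\sigma_y$ is the expected number of visits to $y$ before the earliest optimal stopping time, so it lies in $[0,G_j(x,y)]$. That time is the first at which the value for the remaining horizon vanishes, so it is nonincreasing in $e$. Hence $v_e-v_{e'}$ is nondecreasing in $\sigma$ for $e<e'$. Finally, by Lemma~\ref{lem-walk}(iii),
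\begin{equation}\label{eq-range}
 \sum_{\|y\|>R_1}G_j(o,y)\le Cj^2R_1^{-\gamma+\iota}\preceq Sn^{-\rho}.
\end{equation}

\smallskip\noindent\emph{Step 2: removing the centring.}
Put $v=v_\eps$. We claim that, uniformly in $w\ne o$,
\begin{equation}\label{eq-uv}
 N\,\E|\widehat u(w)-\widehat v(w)|^2\preceq S^2n^{-\rho}.
\end{equation}
Let $\delta=n^\iota N^{-1/2}$, so that $|\bar\sigma|\le\delta$ is overwhelming. Fix $e$ with $|e-\eps|\le\delta$. Put $h=v_e-v$ and $\nabla_yh=h(\cdot\,;\sigma)-h(\cdot\,;\sigma^y)$. By monotonicity, exchangeability and the Cauchy--Schwarz inequality,
\[
 \sum_{\|y\|\le R_1}\E|\nabla_yh(o)|=2\,\Big|\E\Big[h(o)\sum_{\|y\|\le R_1}\sgn(\sigma_y-\sigma_y')\Big]\Big|\le Cj\delta R_1^{d/2}\preceq Sn^{-\rho}.
\]
The other $y$ are controlled by \eqref{eq-range}. By translation invariance, $J=\sum_x|\nabla_oh(x)|$ therefore satisfies $\E J\preceq Sn^{-\rho}$. Also $J\le j|\sigma_o-\sigma_o'|$. Since $\E\widehat h(w)=0$, the Efron--Stein inequality gives
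\[
 N\,\E|\widehat h(w)|^2\le\E J^2\le(\E J\cdot\E J^3)^{1/2}\preceq S^2n^{-\rho_1}
\]
for some $\rho_1>0$ independent of $\iota$. Sum this bound over a grid of values of $e$ with spacing $N^{-1/2}n^{-\rho_1/3}$, and use the Lipschitz bound in $e$ between grid points. This gives $N\E\sup_{|e-\eps|\le\delta}|\widehat{v_e}(w)-\widehat v(w)|^2\preceq S^2n^{-2\rho_1/3}$. Together with Step 1, it proves \eqref{eq-uv}.

\smallskip\noindent\emph{Step 3: the normalisation.}
Let $a_n^2=N^{-1}\var\sum_xv(x)$. By \eqref{eq-lip}, $a_n\le j\preceq S$. Since $v$ is nondecreasing in $\sigma$, Harris' inequality shows that all covariances $\cov(v(x),v(y))$ and $\cov(v(x),\sigma_y)$ are nonnegative. Hence, for $w\ne o$,
\begin{equation}\label{eq-assoc}
 N\E|\widehat v(w)|^2\le a_n^2,\qquad N\big|\E[\widehat v(w)\widehat\sigma(-w)]\big|\le\sum_y\cov(v(o),\sigma_y)\le a_n .
\end{equation}
The last inequality is Cauchy--Schwarz for $\sum v$ and $\sum\sigma$.

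We show that $S\preceq a_n$. We can write $v(o)=(\sigma_o-\eps+F)^+$ with $F\ge0$ nondecreasing in $\sigma$. So $v(o)-(\sigma_o-\eps)^+$ is nondecreasing in $\sigma_o$, and $a_n\ge\E[\sigma_o(\sigma_o-\eps)^+]\ge c$. This suffices if $\eps\ge n^{-3\iota}$.

Otherwise, put $r=(\eps n^{2\iota})^{-2/d}$ and $\mathcal I=\{w:0<\|w\|\le n/r\}$, so that $|\mathcal I|/N\asymp\eps^2n^{4\iota}$. The variable $Z=\sum_{w\in\mathcal I}\widehat\sigma(w)$ is linear in $\sigma$, with variance $|\mathcal I|/N$. Since $0\le\nu(o)\le N\eps$ and $\E\nu(o)=\eps$,
\[
 \Big|\sum_{w\in\mathcal I}\E[\widehat\nu(w)\widehat\sigma(-w)]\Big|=|\E[\nu(o)Z]|\le\eps n^\iota\Big(\frac{|\mathcal I|}N\Big)^{1/2}+O(N^{-2})=o\Big(\frac{|\mathcal I|}N\Big).
\]
By \eqref{eq-fourier}, some $w\in\mathcal I$ therefore satisfies $\lambda_wN|\E[\widehat u(w)\widehat\sigma(-w)]|\ge1/2$. For this $w$, we have $\lambda_w\le Cr^{-\gamma+\iota}\preceq1/S$. Now \eqref{eq-uv} and \eqref{eq-assoc} give $S\preceq a_n+Sn^{-\rho}$, and so $S\preceq a_n$ when $\iota$ is small.

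In particular, the left-hand side of \eqref{eq-uv} is $o(a_n^2)$. By \eqref{eq-norm} and \eqref{eq-assoc}, $n^{d/2}a_n^{-1}U_n$ is tight in $H^\beta$ for $\beta<-d/2$.

\smallskip\noindent\emph{Step 4: the central limit theorem.}
Let $f$ be a real trigonometric polynomial and $F=\sum_xf(x/n)(v(x)-\E v(x))$. It remains to show that $F/(a_n\sqrt N)$ converges to a centred Gaussian variable with variance $\int f^2$.

Take $\lfloor n/R_2\rfloor^d$ disjoint cubes $Q_i$ of side $R_2$, and points $x_i\in Q_i$. Put
\[
 Y_i=\sum_{x\in Q_i}(v(x)-\E v(x)),\qquad Y_i'=\E[Y_i\mid\sigma_y,\ y\in Q_i].
\]
The $Y_i'$ are i.i.d. By \eqref{eq-lip}, $\var\sum_xh(x)v(x)\le j^2\|h\|_2^2$ for every deterministic $h$. Thus $F-\sum_if(x_i/n)Y_i$ has variance at most $CNj^2R_2/n=o(Na_n^2)$.

Write $G_j(y,Q)=\sum_{x\in Q}G_j(y,x)$. Applying \eqref{eq-lip}, first conditionally on the weights in $Q_i$ and then unconditionally, we get
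\begin{gather*}
 \var(Y_i-Y_i')\le\sum_{y\notin Q_i}G_j(y,Q_i)^2,\\
 |\cov(Y_i-Y'_i,Y_l-Y'_l)|\le4\sum_yG_j(y,Q_i)G_j(y,Q_l).
\end{gather*}
For $i\ne l$, every $y$ lies outside $Q_i$ or outside $Q_l$. So, by \eqref{eq-range},
\[
 \var\sum_if(x_i/n)(Y_i-Y_i')\le Cj\sum_i\sum_{y\notin Q_i}G_j(y,Q_i)\preceq NS^2\Big(\frac{R_1}{R_2}+n^{-\rho}\Big).
\]
For small $\iota$, the left-hand side is thus $o(Na_n^2)$, and we may replace $F$ by $\sum_if(x_i/n)Y_i'$. The case $f=1$ shows that $\var Y_1'\sim R_2^da_n^2$. By \eqref{eq-lip}, $\E(Y_1')^4\le C(R_2^dj^2)^2\preceq(\var Y_1')^2$. There are at least $n^\rho$ cubes, so Lyapunov's condition holds for small $\iota$. This proves the central limit theorem and completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

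\bibitem{BP} A.~Bou-Rabee and C.~Panagiotis. Quantitative explosion and percolation of the divisible sandpile. arXiv:2609.02829, 2026.

\bibitem{BPS} A.~Bou-Rabee, Y.~Peres and E.~Sava-Huss. Divisible sandpiles via random walks in random scenery. arXiv:2604.13968, 2026.

\bibitem{CaM} L.~A. Caffarelli and A.~Mellet. Random homogenization of fractional obstacle problems. arXiv:0711.2266, 2007.

\bibitem{CJR} L.~Chiarini, M.~Jara and W.~M. Ruszel. Constructing fractional Gaussian fields from long-range divisible sandpiles on the torus. \emph{Stochastic Process. Appl.} 140, 2021. Statements are cited from arXiv:1808.06078.

\bibitem{CM} D.~Cioranescu and F.~Murat. Un terme \'etrange venu d'ailleurs. In \emph{Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol.~II}, 98--138. Pitman, 1982.

\bibitem{CGR} A.~Cipriani, J.~de Graaff and W.~M. Ruszel. Scaling limits in divisible sandpiles: a Fourier multiplier approach. \emph{J. Theoret. Probab.} 33, 2020. arXiv:1810.06347.

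\bibitem{CHR} A.~Cipriani, R.~S. Hazra and W.~M. Ruszel. Scaling limit of the odometer in divisible sandpiles. \emph{Probab. Theory Related Fields} 172, 2018. arXiv:1604.03754.

\bibitem{CHR2} A.~Cipriani, R.~S. Hazra and W.~M. Ruszel. The divisible sandpile with heavy-tailed variables. \emph{Stochastic Process. Appl.} 128, 2018. arXiv:1610.09863.

\bibitem{LMPU} L.~Levine, M.~Murugan, Y.~Peres and B.~E. Ugurcan. The divisible sandpile at critical density. \emph{Ann. Henri Poincar\'e} 17, 2016.

\bibitem{LP} L.~Levine and Y.~Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.} 30, 2009.

\end{thebibliography}

\end{document}
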